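\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Ex}{{\textstyle\bigwedge}}

\title{The mixed Tate property of simply connected groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a reductive group with simply connected derived group over a field of
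characteristic zero. We determine exactly when the motive of $BG$ is mixed Tate,
and show that this is equivalent to the Chow K\"unneth property and to its weak form.

In the first part, we prove the mixed Tate property for the split spin groups over
every such field, for $F_4$ and $E_6$ over fields containing the third roots of
unity, and for $E_7$ over fields containing the twelfth roots of unity.

In the second part, we show that the list cannot be enlarged. The roots of unity are
necessary, the group must be a strongly inner form of a split group, and no factor
can have type $E_8$.
\end{abstract}

\section{Introduction}

We classify the simply connected groups, split or not, whose classifying spaces
satisfy the K\"unneth formula for Chow groups.

Let $G$ be an affine algebraic group over a field $k$. The Chow ring of $BG$ is
computed from free quotients of open subsets of representations of $G$ \cite{Tot1}.
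Totaro \cite{Tot2} considered three conditions on $BG$, each implying the next: its
motive is mixed Tate; it has the Chow K\"unneth property; its Chow groups do not
grow under extension of the base field. The last is called the weak Chow K\"unneth
property. He found finite groups for which all three fail. Further results on finite
groups are due to P\u{a}durariu \cite{Pad} and Scavia \cite{Sca}.

For connected groups, Sella \cite{Sel} proved the mixed Tate property for the split
groups $GL(n)$, $SL(n)$, $Sp(2n)$, $SO(n)$ and $G_2$. He showed that for a quadratic
form $q$ of even dimension, $BSO(q)$ has the Chow K\"unneth property exactly when
$q$ has trivial discriminant. He also suggested that every split reductive group
might have this property. Related work includes that of Pirisi and Talpo \cite{PT}
on the classes of $BG_2$ and $BSpin(n)$ in the Grothendieck ring of stacks, and that
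of Merkurjev \cite{Mer2} and Garibaldi \cite{Gar} on the unramified cohomology of
$BG$ in degree three.

All reductive groups below are connected. We call $G$ \emph{strongly inner} if it is
the twist of a split group $G_0$ by a $G_0$-torsor. Equivalently, $G$ has inner type
and its Tits algebras are split. Our main result is the following.

\begin{theorem}\label{main}
Let $k$ be a field of characteristic zero and let $G$ be a reductive $k$-group with
simply connected derived group. The following are equivalent.

a) The motive $M^c(BG)$ is mixed Tate with integer coefficients.

b) $BG$ has the Chow K\"unneth property.

c) $BG$ has the weak Chow K\"unneth property.

d) $G$ is strongly inner and has no factor of type $E_8$; the field $k$ contains the
third roots of unity if $G$ has a factor of type $F_4$ or $E_6$, and the twelfth
roots of unity if $G$ has a factor of type $E_7$.
\end{theorem}

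Two of our obstructions apply to every reductive group. The first extends Sella's
discriminant criterion.

\medskip\noindent
\textbf{Propositions \ref{forms} and \ref{roots}a)}: Let $G$ be a reductive group over
a field $k$ of characteristic zero. If $BG$ has the weak Chow K\"unneth property,
then $G$ is strongly inner, and $k$ contains the $m$th roots of unity, where $m$ is
the exponent of the fundamental group of the derived group of $G$.
\medskip

Thus a form of any group on Sella's list has a mixed Tate classifying space if and
only if it is strongly inner. Even for split groups the answer depends on the field:
$BPGL(3)$ and $BF_4$ are mixed Tate over $\Q(\sqrt{-3})$ but not over $\Q$, and $BE_7$
is mixed Tate over $\Q(\sqrt{-3},\sqrt{-1})$ but over no proper subfield. We do not
obtain a full classification for the other isogeny types, and we do not treat
positive characteristic.

Section 2 proves the positive results, of which the case of $E_7$ takes the most
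work. As in \cite{MRV} and \cite{Sel}, we stratify representations. We combine this
with a transfer argument, with divided difference operators, and with a \v{C}ech
construction that discards isotropic strata. Section 3 proves the negative results.

\section{The mixed Tate property}

\subsection{Background}

Throughout, $k$ has characteristic zero. Varieties are quasi-projective and may be
reducible. A stack means a quotient $[Y/GL(n)]$ of a variety by a linearized action.
An affine bundle is a torsor under a vector bundle. The symbols $Spin(n)$, $F_4$,
$E_6$, $E_7$, $E_8$ denote split simply connected groups.

Let $DMT(k;R)\subset DM(k;R)$ be the localizing subcategory generated by the motives
$R(j)$, $j\in\Z$.

\begin{definition}
A stack $X$ is \emph{Tate} if $M^c(X)\in DMT(k;R)$, and a group $G$ is \emph{Tate} if
$BG$ is. The stack $X$ has the \emph{Chow K\"unneth property} if
$CH_*X\otimes CH_*Y\to CH_*(X\times Y)$ is bijective for all separated schemes $Y$ of
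finite type. It has the \emph{weak Chow K\"unneth property} if $CH_*X\to CH_*X_F$ is
surjective for all fields $F\supset k$.
\end{definition}

By \cite{Tot2}, the stack $[Y/GL(n)]$ is Tate if and only if $Y$ is. A product of
groups is Tate if and only if both factors are \cite{Sel}.

An integral motive $M$ lies in the localizing subcategory generated by $M\otimes\Q$
and the motives $M/p$. So it suffices to prove the mixed Tate property for $R=\Q$ and
$R=\F_p$. In this section $R$ is one of these fields. We use the six operations on
motives over $k$-varieties \cite{CD}. For a variety $p\colon Y\to\operatorname{Spec}k$,
the compact motive $p_!1$ is dual to $M^c(Y)$, so $Y$ is Tate if and only if
$p_!1\in DMT$. For smooth $Y$ this is also equivalent to $M(Y)\in DMT$.

\subsection{Techniques}

The next definition uses Voevodsky's \v{C}ech simplicial schemes, in the spirit of
Vishik's isotropic motives \cite{Vis}.

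\begin{definition}
Let $\Sigma\to S$ be a smooth quasi-projective morphism of stacks, with fiber powers
$\Sigma^j$. For a variety $Y$ over $S$, let $\cE_Y\in DM(Y;R)$ be the cone of
\[
\operatorname{hocolim}_{[j]\in\Delta^{op}} M_Y(Y\times_S\Sigma^{j+1})\to 1_Y .
\]
A stack $[Y/GL(n)]$ over $S$ is \emph{Tate modulo $\Sigma$} if $p_!\cE_Y\in DMT(k;R)$.
\end{definition}

For empty $\Sigma$ this is the usual notion.

\begin{lemma}\label{rules}
The definition is independent of the presentation. Parts a) and b) below hold both
for ``Tate'' and for ``Tate modulo $\Sigma$''.

a) If $Z\subset X$ is closed and two of $Z$, $X$, $X-Z$ are Tate, so is the third.

b) Let $X'\to X$ be an affine bundle, the projectivization of a nonzero vector bundle,
the complement of the zero section in such a bundle, or a torsor under $GL(n)$ or a
split torus. Then $X'$ is Tate if and only if $X$ is.

c) If $X\to S$ lifts to $\Sigma$, then $X$ is Tate modulo $\Sigma$.

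d) If $X\times_S\Sigma^j$ is Tate for all $j\ge1$, then $X$ is Tate if and only if it
is Tate modulo $\Sigma$.
\end{lemma}

\begin{proof}
The object $\cE_Y$ commutes with pullback. First consider varieties. Part a) is the
localization triangle. Affine and projective bundles are covered by homotopy
invariance and the projective bundle formula. For a $G_m$-torsor $Y'\to Y$, the motive
$p_!\cE_{Y'}$ is, up to twist and shift, the cone of a first Chern class acting on
$p_!\cE_Y$. That class is nilpotent, so each of these two motives lies in the thick
subcategory generated by the twists of the other. The remaining maps in b) are
composites of these three kinds.

Two presentations of a stack are dominated by their fiber product. This gives the
independence, and a) and b) follow for stacks. In c), the lift contracts the
simplicial object. For d), use that $p_!$ commutes with colimits and that
$f_\sharp=f_!(d)[2d]$ for $f$ smooth of relative dimension $d$.
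\end{proof}

We use a) and b) constantly, often without comment. They show that a group is Tate if
and only if its Levi factor is, and that passing to a normal subgroup with split
torus quotient does not affect the property. In particular, a parabolic subgroup of a
split reductive group is Tate if and only if the derived group of its Levi factor is.

Let $K$ be an \'etale quadratic algebra over a stack $X$, with norm $N$ and associated
double cover $X_K$. We call $X$ \emph{good} for $K$ if $X$ and $X_K$ are both Tate.
This property also satisfies a) and b).

\begin{lemma}\label{good}
a) If $X$ is good, then so are the $X$-stacks $K$, $\{N=0\}$, $K^\times$,
$K^1=\{N=1\}$ and $\{(\xi,u)\in K\times\A^1:N\xi=u^2\}$.

b) If $X_K$ and some $K^\times$-torsor over $X$ are Tate, then $X$ is good.
\end{lemma}

\begin{proof}
The nonzero vectors of an invertible $K$-module form the union of a $K^\times$-torsor
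over $X$ and a $G_m$-torsor over $X_K$. This gives b) and the first three cases of a).
Hilbert's Theorem 90 gives $K^1\cong\PP(K)-X_K$. The last stack is the union of
$\{N=0\}$ and $G_m\times K^1$.
\end{proof}

\begin{lemma}\label{transfer}
Let $H$ be a closed subgroup of a connected group $G$. Suppose that the Euler
characteristic $\chi(G/H)$ is invertible in $R$. If $H$ is Tate, so is $G$.
\end{lemma}

\begin{proof}
Embed $G$ in $GL(n)$ and consider $f\colon GL(n)/H\to Y=GL(n)/G$. Choose a smooth
equivariant projective compactification of $G/H$ with strict normal crossing boundary.
Twisting it gives a relative compactification of $f$ of the same kind, so $f_\sharp1$
is dualizable by the Gysin triangles. The Becker--Gottlieb transfer (see \cite{Lev})
is a map $1_Y\to f_\sharp1$ whose composite with $f_\sharp1\to1_Y$ is the categorical
Euler characteristic of $f_\sharp1$. This element of $\operatorname{End}(1_Y)=R$ can be
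computed on a geometric fiber, where it equals $\chi(G/H)$. Hence $M(Y)$ is a summand
of $M(GL(n)/H)$.
\end{proof}

For $G$ reductive and $H$ containing a maximal torus $T$, the number $\chi(G/H)$ is
the index of $N_H(T)/T$ in the Weyl group.

\subsection{$Spin(n)$}

\begin{proposition}\label{spin}
The groups $Spin(n)$ are Tate. For $R=\F_2$, so is $(Spin(7)\times SL(2))/\mu_2$, with
$\mu_2$ embedded diagonally in the center.
\end{proposition}

We reduce to extraspecial $2$-groups, as Pirisi and Talpo \cite{PT} do in the
Grothendieck ring. Let $V=\F_2^{2N}$ act on $\PP(W)$, where $W=(k^2)^{\otimes N}$. Each
factor $\F_2^2$ acts on the corresponding $k^2$ through $\operatorname{diag}(1,-1)$ and
the exchange of coordinates. The evident lifts $\tilde v\in GL(W)$ satisfy
$\tilde v^2=(-1)^{q(v)}$ and $\tilde v\tilde w=(-1)^{\omega(v,w)}\tilde w\tilde v$, where
$q$ is a hyperbolic quadratic form with polar form $\omega$.

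\begin{lemma}\label{extraspecial}
For $R=\F_2$, the stack $P_N=[\PP(W)/V]$ is Tate.
\end{lemma}

The proof uses the operators of Demazure \cite{Dem}. Ideals stable under such
operators were studied by Kac and Peterson \cite{KP}.

\begin{proof}
Let $U_N\subset P_N$ be the free locus, a smooth variety of dimension $2^N-1$. We first
describe the other strata.

The stabilizer $A$ of a point of $\PP(W)$ is isotropic for $\omega$. There is a
decomposition $V=V'\perp V''$ into hyperbolic spaces with $A$ Lagrangian in $V'$. To see
this, split off hyperbolic planes for a basis of $\ker(q|_A)$, chosen orthogonal to a
vector $v\in A$ with $q(v)=1$ if there is one. Then split off the plane spanned by $v$
and a vector $w$ with $q(w)=0$ and $\omega(v,w)=1$. Correspondingly $W=W'\otimes W''$.
The fixed locus of $A$ is $Z\times\PP(W'')$, where $Z\subset\PP(W')$ is a torsor under
$V'/A$. So the stratum of $P_N$ with stabilizer $A$ is $BA\times U_{N-\dim A}$.

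It therefore suffices to show that $U_N$ is Tate. We may assume $N\ge1$ and that $U_j$
is Tate for $j<N$. Let $M$ be the image of $M(U_N)$ in the Verdier quotient $DM/DMT$.
The ring $\operatorname{Sym}(V^*)$ acts on $M$ through first Chern classes of
characters. Let $J$ be the homogeneous ideal that acts by zero. It contains all forms
of degree at least $2^N$, and we must show that $1\in J$. For $v\ne0$ put
\[
\omega_v=\omega(v,-),\qquad \tau_v(\chi)=\chi+\chi(v)\omega_v\quad(\chi\in V^*),\qquad
\partial_vf=(f+\tau_vf)/\omega_v .
\]
We claim that $\partial_vJ\subset J$. To prove this we use motives of smooth quotient
stacks, with their Gysin triangles and projective bundle formula \cite{HPL}.

Geometrically, the fixed locus of $v$ is the union of the projectivized eigenspaces
$\PP(W_+)$ and $\PP(W_-)$ of $\tilde v$. The blowup $\tilde P$ of $\PP(W)$ along it is a
smooth conic bundle over a form $Y$ of $\PP(W_+)\times\PP(W_-)$. The element $v$ acts on
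each fiber as an involution fixing the two points of the exceptional divisor $D$. We
obtain a smooth conic bundle
\[
\pi\colon\bar P=[(\tilde P/v)/(V/v)]\to[Y/(V/v)],
\]
where $\tilde P/v$ is the quotient variety. In the notation above, with
$A=\langle v\rangle$, we have $D=Z\times\PP(W'')\times\PP(W'')$. Its image in $\bar P$ is
thus a projective bundle over $P_{N-1}$. The complement of this image is the open
substack of $P_N$ obtained by removing the fixed locus of $v$. By induction,
$M(U_N)\to M(\bar P)$ is an isomorphism in $DM/DMT$.

If $\chi(v)=0$, then the line bundle of $\chi$ is pulled back along $\pi$. Fix $\chi_0$
with $\chi_0(v)=1$. Take the anti-invariant part of the direct image of $\cO$ under
$\tilde P\to\tilde P/v$ and twist it by $\chi_0$. This extends the line bundle of
$\chi_0$ to $\bar P$, with degree $-1$ on the fibers. So $\pi$ is a projective bundle,
and $\chi_0$ extends modulo $2$ to its hyperplane class $h$.

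Write $h^2=c_1h+c_2$, with $c_1$ and $c_2$ pulled back from the base. Then
$c_1=c_1(T_\pi)$ modulo $2$. Away from $D$, the bundle $T_\pi$ is generated by the vector
field defined by $\tilde v\in\operatorname{End}(W)$, on which $V$ acts by $\omega_v$.
Hence $c_1$ restricts to $\omega_v$ on $U_N$.

By the projective bundle formula, the operator $\partial=\pi^*\pi_*$ commutes with
classes from the base and satisfies $\partial^2=0$ and $\partial h=(h+c_1)\partial+1$.
(We compose operators as they act on cohomology.) On $M$ this gives
\[
\partial\circ f=\tau_v(f)\circ\partial+\partial_vf ,
\]
first for linear $f$ and then for all $f$ by induction on the degree. Consequently
$t=1+\omega_v\partial$ satisfies $t^2=1$ and $t\circ f=\tau_v(f)\circ t$. If $f\in J$, it
follows that $\tau_vf\in J$, and then that $\partial_vf\in J$. This proves the claim.

Identify $(V,\omega)$ with the field $\F_{2^{2N}}$, equipped with the form
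$\operatorname{Tr}_{\F_{2^N}/\F_2}(x\bar y+\bar xy)$. Multiplication by an element $\zeta$
of order $2^N+1$ is symplectic. Let $\xi\in V\otimes\bar{\F}_2$ be an eigenvector with
eigenvalue $\zeta$, and let $O$ be its $Sp(V)$-orbit. Choose a form $f\in J$ of least
degree $d$ among those not vanishing identically on $O$. Then $d\le2^N$.

Every $\partial_vf$ vanishes on $O$, so $f|_O$ is invariant under the transvections
$\tau_v$. These generate $Sp(V)$, so $f|_O$ is a nonzero constant. Since
$\zeta\xi\in O$, we get $\zeta^d=1$. Hence $d=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{spin}]
If $R\ne\F_2$, apply Lemma \ref{transfer} to a Levi subgroup with derived group
$SL(\lfloor n/2\rfloor)$; the Euler characteristic is a power of $2$.

Let $R=\F_2$. Let $\Gamma_n$ be the even Clifford group of the split form
$\langle1,-1,1,\dots\rangle$ of dimension $n$, so that $\Gamma_n/Spin(n)=G_m$. Let
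$\cS(n_1,\dots,n_r)$ be the quotient by $\Gamma_n$ of the variety of orthogonal
decompositions $k^n=V_1\perp\dots\perp V_r$ with $\dim V_i=n_i$. We show that all these
stacks are Tate, by induction on $n$ and descending induction on $r$.

The stack $\cS(1,\dots,1)$ classifies torsors under the group generated by $G_m$ and
the even monomials in an orthogonal basis $e_i$. For $n=2N+1$, the elements
$e_{2j-1}e_{2j}$ are $N$ commuting involutions, so this group is the preimage of $V$ in
$GL(W)$. It is Tate by Lemma \ref{extraspecial}, because the quotient of $W-0$ by it is
$P_N$. For $n=2N+2$, the group is the product of the preceding one with
$\langle e_1\cdots e_n\rangle=\Z/2$. Also, $\Gamma_2$ is a split torus.

We may now assume $n\ge3$ and $n_1\ge2$. Consider the projective bundle $\PP(V_1)$. Its
anisotropic locus is $\cS(1,n_1-1,n_2,\dots)$. Over its isotropic locus, the choice of a
second isotropic line in $V_1$, not orthogonal to the first, is an affine bundle. The
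stabilizer in $\Gamma_n$ of such a pair of lines is $G_m\times\Gamma_{n-2}$. So the total
space is $BG_m\times\cS(n_1-2,n_2,\dots)$, where a zero entry is omitted. This completes
the induction.

Finally, $\cS(n)=B\Gamma_n$, and $\cS(7,3)$ is the classifying stack of
$\Z/2\times(\Gamma_7\times\Gamma_3)/G_m$. The derived group of the second factor is
$(Spin(7)\times SL(2))/\mu_2$.
\end{proof}

\subsection{$F_4$ and $E_6$}

\begin{proposition}\label{F4E6}
If $k$ contains the third roots of unity, then $PGL(3)$, $F_4$ and $E_6$ are Tate.
\end{proposition}

\begin{proof}
If $R\ne\F_3$, apply Lemma \ref{transfer} to $GL(2)\subset PGL(3)$, to
$Spin(9)\subset F_4$, and to a Levi subgroup of type $D_5$ in $E_6$. The Euler
characteristics are $3$, $3$ and $27$. Now let $R=\F_3$.

For $PGL(3)$ we transfer from $T\rtimes\Z/3$, where $T=G_m^3/G_m$ and $\chi=2$. If
$\sigma$ generates $\Z/3$, then $1-\sigma$ identifies $T$ with the kernel of the product
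map $G_m^3\to G_m$. So we may replace this subgroup by $G_m^3\rtimes\Z/3$. The latter has
three orbits on $\A^3-0$, with stabilizers $\Z/3\cong\mu_3$, $G_m$ and $G_m^2$. All three
are Tate.

For $F_4$ we transfer from $(SL(3)\times SL(3))/\mu_3$, where $\chi=32$. After an
automorphism of one factor, $\mu_3$ is embedded diagonally. This group is normal, with
split torus quotient, in $(GL(3)\times GL(3))/G_m$. Let the latter act on nonzero
$3\times3$ matrices. In rank three the stabilizer is $PGL(3)$. In ranks one and two its
Levi factor is a product of general linear groups.

Let $E_6$ act on the projective space of the split Albert algebra \cite{SV}. There are
three orbits, given by the rank. In rank three the stabilizer is $F_4\times\mu_3$, and in
rank one it is parabolic. All proper parabolic subgroups are Tate, by Proposition
\ref{spin} and the case of $SL(n)$. The adjoint $x\mapsto x^\#$ maps the rank two orbit
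onto the closed orbit $E_6/P$ in the dual projective space. The fiber is the complement
of a smooth quadric $Q^8$ in the projectivization $\PP^9$ of a representation of $P$. Now
$[\PP^9/P]$ is a projective bundle over $BP$, and $[Q^8/P]$ is the classifying stack of a
smaller parabolic subgroup. So this stratum is Tate too.
\end{proof}

\subsection{$E_7$}

\begin{proposition}\label{E7}
If $k$ contains the twelfth roots of unity, then $E_7$ is Tate.
\end{proposition}

The Levi subgroups of types $E_6$ and $A_6$ give Euler characteristics $56$ and $576$.
So Lemma \ref{transfer} and Proposition \ref{F4E6} settle every case except $R=\F_2$. For
the rest of this subsection, $R=\F_2$ and $i=\sqrt{-1}\in k$. In particular, signs of
determinants can be ignored.

Write $G\circ SL(2)$ for the quotient of $G\times SL(2)$ by a diagonal central $\mu_2$.

\begin{lemma}\label{boundary}
The groups $SL(2n)\circ SL(2)$, $Sp(2n)\circ SL(2)$ and
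$(SL(2)\times Spin(7))\circ SL(2)$ are Tate, where $\mu_2$ is nontrivial in every factor.
\end{lemma}

\begin{proof}
For $n=0$ we read the first two groups as $PGL(2)=SO(3)$, which is Tate \cite{Sel}. For
$n>0$, let them act on $\operatorname{Hom}(k^2,k^{2n})-0$. The maps of rank one form the
cone over a flag variety, and the derived Levi factor of the corresponding parabolic
subgroup is special linear or symplectic. Stratify the maps of rank two, in the
symplectic case according to whether the image is isotropic. Up to unipotent radicals and
a factor $G_m$, each stratum is the classifying stack of a group in the same family with
smaller $n$. So induction applies.

For the last group, use $\operatorname{Hom}(k^2,k^2)-0$ in the same way. This reduces it
to $Spin(7)$ and $Spin(7)\circ SL(2)$, which are covered by Proposition \ref{spin}.
\end{proof}

We now introduce the stacks that describe the open stratum. Let $S=G_m\times BPGL(2)$. It
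carries a unit $\delta$, a quaternion algebra $Q$, and the algebra $K=\cO[\sqrt\delta]$.
Note that $-1=N(i)$ and $\delta=N(i\sqrt\delta)$. Give $Q_K$ the product of the two
conjugations. Its symmetric elements form the rank four bundle
$\cH=\cO\oplus\sqrt\delta\,Q_0$, where $Q_0$ consists of the pure quaternions. The reduced
norm $\nu$ is a quadratic form on $\cH$. Put
\[
\cH^\times=\{\nu\ne0\},\qquad \Sigma_0=\{\nu=0\}\subset\PP(\cH),\qquad
\Sigma=\Sigma_0\sqcup S_K .
\]
The quadric surface $\Sigma_0$ is the Weil restriction from $K$ of the conic of $Q_K$.

Given a stack $Z$ over $S$ and a unit $c$ on $Z$, let $\cU_n(Z,c)$ be the stack over $Z$ of
nondegenerate hermitian $Q_K$-modules of rank $n$, equipped with an isometry from their
reduced determinant to the hermitian line $\langle c\rangle$. The module
$\langle h_1,\dots,h_n\rangle$ has reduced determinant $\langle\prod\nu(h_l)\rangle$. We
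also put
\[
X_j=\{(h_1,\dots,h_j,z)\in(\cH^\times)^j\times_SK^\times:
\ \nu(h_1)\cdots\nu(h_j)=N(z)\}.
\]

\begin{lemma}\label{basechange}
Let $X$ be $\cU_3(S,1)$ or one of the $X_j$. Then $X\times_S\Sigma^r$ is Tate for all
$r\ge1$. So is the pullback of $X$ to the conic of $Q$.
\end{lemma}

\begin{lemma}\label{core}
The stacks $X_j$ are Tate for $0\le j\le3$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{E7}]
The group $E_7$ contains $H=Spin(12)\circ SL(2)$ with $\chi=63$. Here $\mu_2$ is the kernel
of a half-spin representation $\Delta$ of dimension $32$. So $H$ acts on $\Delta$, and it
suffices to show that $[(\Delta-0)/H]$ is Tate.

We use Igusa's description of the orbits \cite{Igu}. The nonzero spinors on which the
quartic invariant vanishes form three $Spin(12)$-orbits. The stabilizers of their standard
representatives have Levi factors $SL(6)$, $SL(2)\times Spin(7)$ and $Sp(6)$. These act on
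$k^{12}$ as $6+6^*$, $2+2+8$ and $6+6$. Since our $\mu_2$ acts on $k^{12}$ by $-1$, Lemma
\ref{boundary} shows that the three strata are Tate.

Any other spinor is geometrically a sum $s_++s_-$ of two pure spinors with transversal
Lagrangians $V_\pm$. The sum is unique up to order, and the stabilizer is $SL(V_+)$. The
invariant pairing on $\Delta$ is alternating, and we may take
$\delta=\langle s_+,s_-\rangle^2$ as the quartic invariant. So the orderings form the double
cover given by $K$, and the $V_\pm$ make $k^{12}$ a hermitian $K$-space of rank six. The
squares of $s_\pm$ are volume forms on $V_\pm$. With the standard normalization they pair to
$\pm\delta$, and hence they trivialize the hermitian determinant.

Tensor with the standard symplectic representation of $SL(2)$ and multiply the form by
$\sqrt\delta$. The result is a hermitian $Q_K$-module of rank three on which $\mu_2$ acts
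trivially. Its determinant has changed only by a sign and a power of $\delta$. This defines
a morphism from the open stratum of $[\Delta/H]$ to $\cU_3(S,1)$. Both are gerbes over $S$,
and the morphism is an isomorphism on the geometric automorphism groups $SL(6)$. So it is an
equivalence.

By Lemmas \ref{basechange} and \ref{rules}d), it remains to show that $\cU_3(S,1)$ is Tate
modulo $\Sigma$. Consider the nonzero vectors $x$ of the universal module over $\cU_n(Z,c)$,
and let $h\in\cH$ be the value of the form on $(x,x)$. Geometrically, $x$ is a pair of linear
maps $k^2\to V_\pm$.

The strata where the two ranks differ lift to $S_K$. Where both ranks are one, the kernels
give a point of $\Sigma_0$. Where $h\ne0$ and $\nu(h)=0$, the element $h$ gives such a point.
All these strata are Tate modulo $\Sigma$, by Lemma \ref{rules}c).

Two strata remain. The one where $h$ is invertible is
$\cU_{n-1}(Z\times_S\cH^\times,c/\nu)$. On the other, both ranks are two and $h=0$. There,
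completing $x$ to a hyperbolic pair is a tower of affine bundles with total space
$\cU_{n-2}(Z,c)$. Starting from $\cU_3(S,1)$ and repeating this step, we reach $X_3$ and
$X_1$. They are Tate modulo $\Sigma$ by Lemmas \ref{basechange}, \ref{core} and
\ref{rules}d).
\end{proof}

The proofs of the two lemmas rest on the following observation.

\begin{lemma}\label{norm}
Let $e,f$ be units on a variety $Z$, and suppose that $Z$ and its double cover $Z(\sqrt f)$
are Tate.

a) The variety $\{u^2-\delta v^2=f,\ \delta\ne0\}\subset Z\times\A^3$ is Tate.

b) Let $Z_d$ be the stack over $Z$ of nondegenerate quadratic spaces $W'$ of rank $d$,
equipped with an element of norm $f$ in $\cO[\sqrt{e\det W'}]$. Then $Z_1$ and $Z_3$ are Tate,
and $Z_2$ is Tate if $Z_0$ is.
\end{lemma}

\begin{proof}
a) The locus $v=0$ is $G_m\times Z(\sqrt f)$. On its complement we solve for $\delta$ and get
$G_m\times(Z\times\A^1-Z(\sqrt f))$.

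b) The variety in a) is a $G_m$-torsor over $Z_1$. For $d\ge2$, stratify $W'-0$. The
anisotropic vectors give $(Z\times G_m)_{d-1}$, with $e$ multiplied by the new coordinate.
After an affine bundle, the isotropic vectors give $Z_{d-2}$. For the new $e$, the stack
$(Z\times G_m)_0$ is again the variety in a). The claims follow.
\end{proof}

\begin{proof}[Proof of Lemma \ref{basechange}]
The projection $\Sigma_0^2\to\Sigma_0$ has three strata: the diagonal, the rest of the two
lines through the given point, and the complement of these lines. They are affine bundles over
$\Sigma_0$, $(\Sigma_0)_K$ and $\Sigma_0$. So it suffices to show that $X_K$ is Tate, and that
the pullbacks of $X$ to $\Sigma_0$ and to the conic are good.

We have $\cU_3(S,1)_K=G_m\times B(SL(6)\circ SL(2))$, which is Tate. Also
$(X_j)_K=G_m^2\times[GL(2)^j/PGL(2)]$, with the conjugation action. This is Tate by induction
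on $j$. Indeed, the nonzero singular matrices form the cone over $\PP^1\times\PP^1$, where the
stabilizers are a Borel subgroup and a split torus, and $GL(2)^{j-1}$ is Tate.

Let $T_1=G_m$ and $T_2=G_m^2$ map to $S$ by $Q=(\delta,s)$, with $s=1$ on $T_1$ and $s$ the
second coordinate on $T_2$. The quadric $\Sigma_0$ is the union of the conic of $Q$ and the
affine quadric of embeddings $K\subset Q$. The variety $T_1$ is a torsor under a Borel subgroup
over the conic. The variety $T_2$ is a $K^\times$-torsor over the affine quadric, and $(T_1)_K$
is a $G_m$-torsor over the double cover of that quadric. By Lemma \ref{good}b), it suffices to
show that the pullback of $X$ to $T=T_1,T_2$ is good. Its double cover is a product of a split
torus with $BSL(6)$ or $GL(2)^j$, and so is Tate.

More generally, let $T$ be a split torus with $\delta$ as one coordinate, and let $c$ be a
product of distinct other coordinates. Let $Y_m(T,c)$ be the stack of hermitian $K$-spaces of
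rank $m$ with determinant identified with $\langle c\rangle$. Lemma \ref{norm}a) shows that
$Y_0(T,c)$ is good. For $m>0$, stratify the nonzero vectors. The anisotropic ones give
$Y_{m-1}(T\times G_m,ct)$, where $t$ is the new coordinate. Those with one geometric component
zero give $T_K\times BSL(m-1)$ up to a unipotent radical, or $T_K\times G_m$ if $m=1$. The others
give $Y_{m-2}(T,c)$, after a tower of affine bundles. So every $Y_m(T,c)$ is Tate.

By Morita equivalence, the pullback of $\cU_3(S,1)$ to $T_1$ or $T_2$ is $Y_6(T,s)$. To treat
$X_j$, note that over these tori $\nu\cong x_1x_2+sN(w)$, with $w\in K$. Stratify each $h_l$
according to whether $x_1$ vanishes. If $x_1\ne0$, we can take $\nu(h_l)$ as a new coordinate in
place of $x_2$. If $x_1=0$, then $w\in K^\times$, and we absorb $w$ into $z$. Each stratum is
therefore a fiber product of some $Y_0(T',c)$ with copies of $\A^1$, $G_m$ and $K^\times$. It is
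good by Lemma \ref{good}a).
\end{proof}

\begin{proof}[Proof of Lemma \ref{core}]
The stack $S$ is a $G_m$-torsor over $B\mu_2\times BPGL(2)=BO(3)$, and $X_j$ is pulled back from
$BO(3)$. So we may redefine $X_j$ as the stack of the following data: a ternary quadratic space
$W$, elements $(x_l,q_l)\in\cO\oplus W$ for $1\le l\le j$, and a unit $z\in\cO[\sqrt{\det W}]$
such that
\[
\prod_l(x_l^2-q_l^2)=N(z).
\]
Here $q^2$ is the value of the form on $q$. The case $j=0$ is Lemma \ref{norm}b), and we use
induction on $j$. The locus $q_1=0$ is $G_m\times X_{j-1}$. The locus where $q_1$ is nonzero and
isotropic is a $G_m^2$-torsor over the pullback of $X_{j-1}$ to the conic, so it is Tate by Lemma
\ref{basechange}.

We may thus assume that $a=q_1^2\ne0$. Put $x=x_1$ and $t_1=x^2-a$, and set
\[
A=\{(a,x):a\,t_1\ne0\},\qquad L=\cO_A[\sqrt a].
\]
Both $A_L$ and $A(\sqrt{t_1})$ are complements of three rational lines in $\A^2$, and
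$A\cong G_m\times\A^1-G_m$. So all three are Tate. From now on ``good'' refers to $L$, and products
are taken over $A$. Write $W=\langle a\rangle\perp W'$. For $l\ge2$, write
$(x_l,q_l)=(\xi_l,w_l)\in L\oplus W'$. The factors in the equation become
\[
t_1=N(x+\sqrt a),\qquad t_l=N\xi_l-w_l^2 .
\]
We stratify by the first nonzero $w_l$ and use Lemma \ref{good}a) throughout.

\medskip\noindent\textbf{1.} \emph{All $w_l$ vanish.} The stratum is $Z_2$ in the notation of Lemma
\ref{norm}, with $Z=A\times(L^\times)^{j-1}$, $e=a$ and $f=\prod t_l$. Here $f$ is the norm of a
unit of $L$, so $Z_0\cong Z\times L^1$. The cover $Z(\sqrt f)$ is $A(\sqrt{t_1})$ if $j=1$, and is
$A\times(L^\times)^{j-2}\times G_m\times L^1$ otherwise. So the stratum is Tate.

\medskip\noindent\textbf{2.} \emph{The first nonzero $w_l$ is isotropic.} It determines a hyperbolic
basis of $W'$, and $z\in L^\times$. Each $t_l$ is the norm of a unit, except when $j=3$ and
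$w_2\ne0$, in which case $t_3=N\xi_3-rr'$. In that case we treat $r=0$ separately, and we solve the
equation for $r'$ where $r\ne0$. Every piece is a product over $A$ of copies of $\A^1$, $G_m$,
$L^\times$ and $L^1$.

\medskip\noindent\textbf{3.} \emph{The first nonzero $w_l$ is $w_j$, and it is anisotropic.} The
stratum is $Z_1$, where $f=\prod t_l$ and
\[
Z=A\times(L^\times)^{j-2}\times\{(\xi_j,t_j)\in L\times G_m:t_j\ne N\xi_j\}.
\]
Without the condition $t_j\ne N\xi_j$, this variety and its double cover are both isomorphic to
$A\times(L^\times)^{j-2}\times L\times G_m$. The omitted locus and its double cover appeared in case
1. So Lemma \ref{norm} applies.

\medskip\noindent\textbf{4.} \emph{$j=3$ and $b=w_2^2\ne0$.} Put $\xi=\xi_2$ and $\eta=\xi_3$. Write
$w_3=rw_2+w''$ with $w''\perp w_2$, and set
\[
t_2=N\xi-b,\qquad m=N\eta-br^2,\qquad B=\{(a,x,\xi,b):a\,t_1\,b\,t_2\ne0\}.
\]
Let $B'\to B$ be the double cover $t_1t_2=abv^2$. For $Z=B$ or $B'$, let $Z^\flat\subset Z\times L$ be
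given by $N\zeta=b$. We first check that these four varieties are good.

The variety $B$ is $A\times(L\times G_m-L^\times)$. Using $\xi/\zeta$ as a coordinate gives
$B^\flat\cong A\times L^\times\times(L-L^1)$.

Put $\xi'=(x+\sqrt a)\xi$ and $g=x^2-a(1-v^2)$. Then $B'$ is given by $N\xi'=bg$ with $b,v\ne0$. It
maps to $A\times G_m$, where the last coordinate is $v$. Over $g\ne0$ it is the product with
$L^\times$, and over $g=0$ it is the product with $G_m\times\{N=0\}$. So we need the locus $g=0$ to be
good. Where $x=0$, it is given by $v=\pm1$; this part and its double cover are each two copies of
$G_m$. Where $x\ne0$, it is $G_m\times(\A^1-\{0,\pm1\})$. The double cover of this part is
\[
G_m\times\{y^2+v^2=1,\ yv\ne0\},\qquad y=x/\sqrt a .
\]
Since $i\in k$, the curve is $\PP^1$ minus six rational points. Hence $B'$ is good.

Next, $B'^\flat\cong L^\times\times\{N\xi''=g\}$, where $\xi''=\xi'/\zeta$. The double cover of
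$\{N\xi''=g\}$ has fiber $G_m$ over $g\ne0$ and two lines over $g=0$, so it is Tate. With
$\xi''=x'+y'\sqrt a$, the variety itself is
\[
x'^2-x^2=a(y'^2+v^2-1),\qquad v\ne0,\quad a\ne0,x^2 .
\]
First drop the two conditions on $a$. Off the Tate curve $\{y'^2+v^2=1,\ v\ne0\}$ we solve for $a$.
Over that curve the fiber is $\A^1\times\{x'=\pm x\}$. So the larger variety is Tate. Its locus $a=0$
is $\{x'=\pm x\}\times\A^1\times G_m$. Its locus $a=x^2\ne0$ is given by $(x'/x)^2-y'^2=v^2$, and is
isomorphic to $G_m^3$. Hence $B'^\flat$ is good.

It follows that the cones
\[
C_1(Z)=\{N\eta=br^2\}\subset Z\times L\times\A^1,\qquad
C_2(Z)=\{N\eta=bN\zeta\}\subset Z\times L\times L
\]
are Tate for $Z=B,B'$. Indeed, the first is the union of $G_m\times Z^\flat$ and $Z\times\{N=0\}$. The
second is the union of $L^\times\times Z^\flat$ and $Z\times\{N=0\}^2$.

We also need the cone $P=\{t_1t_2m=u^2\}\subset B\times L\times\A^2$ to be Tate. Use $t_2$ as a
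coordinate in place of $b$, and allow $b=0$. On the added locus $t_1t_2$ is the norm of a unit, so this
locus is $A\times L^\times\times\A^1\times\{N\eta=u^2\}$ and is Tate.

Now consider the enlarged variety. Where $r=0$, either $u=0=N\eta$, or $u\ne0$, $\eta\in L^\times$ and
we solve for $t_2$. Where $r\ne0$, we scale to $r=1$ and get
\[
t_1t_2(N\eta-N\xi+t_2)=u^2 .
\]
The difference $N\eta-N\xi$ is a perfect bilinear pairing of $\eta-\xi$ with $\eta+\xi$. So the part
$\eta\ne\xi$ is an affine line bundle over $A\times(L-0)\times G_m\times\A^1$. The part $\eta=\xi$ is
$A(\sqrt{t_1})\times G_m\times L$. Thus $P$ is Tate.

We return to the stratum itself. Its locus $w''=0$ is $Z_1$, with
\[
Z=\{m\ne0\}=B\times\A^3-C_1(B),\qquad Z(\sqrt f)=P-C_1(B).
\]
So that locus is Tate by Lemma \ref{norm}. Where $w''\ne0$, put $c=w''^2$. The stratum is the variety
$t_1t_2(m-c)=u^2-abcv^2$ with $c\ne0,m$. Drop the conditions on $c$ and rewrite the equation as
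\[
c\,(t_1t_2-abv^2)=t_1t_2m-u^2 .
\]
Where the coefficient of $c$ is nonzero, this is $(B\times\A^1-B')\times\A^4$. Where it is zero, put
$u=abvr'$. The equation becomes $m=abr'^2$, that is,
\[
N\eta=bN(r+ir'\sqrt a).
\]
This part is therefore $\A^1\times C_2(B')$.

It remains to remove two loci. The locus $c=0$ is $\A^1\times P$. The locus $c=m\ne0$ is given by
$u^2=abmv^2$. Its part $v=0$ is $\{m\ne0\}$, and the same substitution identifies its part $v\ne0$ with
$G_m\times(C_2(B)-C_1(B))$. All these varieties are Tate.
\end{proof}

\section{Failure of the Chow K\"unneth property}

\subsection{Non-split forms}

\begin{proposition}\label{forms}
Let $G$ be a reductive $k$-group. If $BG$ has the weak Chow K\"unneth property, then $G$ is strongly
inner.
\end{proposition}

\begin{proof}
Let $X$ be the geometric character group of a maximal $k$-torus, and let $W$ be the Weyl group. The
Galois group acts trivially on $CH^*(BG_{\bar k})\otimes\Q=\operatorname{Sym}(X_\Q)^W$ \cite{EG}. An
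automorphism of $X$ that fixes all $W$-invariant polynomials lies in $W$, by Galois theory. So $G$ is
the twist of a split group $G_0$ by a class in $H^1(k,G_0/Z)$, where $Z$ is the center.

The boundary of this class in $H^2(k,Z)$ defines a homomorphism
$\beta\colon X\to X^*(Z)\to\operatorname{Br}(k)$. Since $Z$ is a product of groups $G_m$ and $\mu_n$, the
boundary vanishes if $\beta$ does. It thus suffices to prove $\beta=0$.

Otherwise, compose $\beta$ with a surjection from its finite image onto some $\F_p$, obtaining
$\epsilon\colon X\to\F_p$. Put $\bar R=R(G_{\bar k})/p=\F_p[X]^W$, which is a noetherian domain. The rule
$D(e^\lambda)=\epsilon(\lambda)e^\lambda$ defines a nonzero derivation of $\bar R$. By Tits \cite{Tits}, in
a $k$-representation of $G$ the irreducible representation of highest weight $\lambda$ has multiplicity
divisible by the index of $\beta(\lambda)$. This index is divisible by $p$ when $\epsilon(\lambda)\ne0$. So
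$D$ kills the image $R_0$ of $R(G)$ in $\bar R$.

Embed $G$ in $GL(n)$, and put $Y=GL(n)/G$. The Chow ring of $Y$ is a quotient of that of $BG$, so
$CH^*Y\to CH^*Y_{\bar k}$ is surjective. Filtering by dimension of support shows that
$K_0(Y)\to K_0(Y_{\bar k})$ is surjective. By \cite{Mer1}, $K_0(Y)=R(G)/IR(G)$, where $I$ is the
augmentation ideal of $R(GL(n))$, and likewise over $\bar k$.

Hence $\bar R=R_0+I\bar R$. Iterating gives $\bar R=R_0+I^m\bar R$ for all $m$. Since $D$ is $R_0$-linear
and kills $R_0$, its image lies in $\bigcap_mI^m\bar R$. This intersection is zero by Krull's theorem, a
contradiction.
\end{proof}

\subsection{Roots of unity}

The next lemma extracts information from fixed loci. Part a) uses torsion points of formal groups as in
Hopkins--Kuhn--Ravenel \cite{HKR}. Part b) is closely related to Hemminger's computation of Lannes's
$T$-functor on equivariant Chow rings \cite{Hem}.

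\begin{lemma}\label{fixed}
Suppose that $BG$ has the weak Chow K\"unneth property. Let $A=(\mu_{p^e})^r$, and let
$\varphi\colon A_{\bar k}\to G_{\bar k}$ be a homomorphism.

a) The conjugacy class of $\varphi$ is Galois invariant.

b) If $k=\bar k$ and $e=1$, and $C$ is the centralizer of $\varphi$, then $CH^*(BC)/p\to CH^*(BC_F)/p$ is
surjective for every field $F\supset k$.
\end{lemma}

\begin{proof}
Embed $G$ in $GL(n)$. There $\varphi$ is conjugate to a diagonal homomorphism $\psi$, which is defined over
$k$. Let $A$ act on $Y=GL(n)/G$ through $\psi$. The centralizer $L$ of $\psi$ in $GL(n)$ is a product of
general linear groups.

The fixed locus $Y^A$ is smooth. Comparing tangent spaces shows that its geometric components are the
$L$-orbits. They correspond, by $gG\mapsto g^{-1}\psi g$, to the conjugacy classes of homomorphisms $A\to G$
that become conjugate to $\psi$ in $GL(n)$. Let $Z\cong L/C$ be the component of $\varphi$. The stack $[Y/A]$
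is open in a vector bundle over $BA\times BG$, so it has the weak Chow K\"unneth property.

a) Put $E_m=(\A^m-0)^r$ and $Y_m=(Y\times E_m)/A$. Then $CH^*Y_m\to CH^*Y_{m,\bar k}$ is surjective. Algebraic
cobordism satisfies $\Omega^*\otimes_{\mathbb L}\Z=CH^*$, where $\mathbb L$ is the Lazard ring \cite{LM}. By the
graded Nakayama lemma, $\Omega^*Y_m\to\Omega^*Y_{m,\bar k}$ is surjective too. So the class of $(Z\times E_m)/A$
is Galois invariant.

Suppose that a Galois conjugate of $Z$ is different from $Z$, and hence disjoint from it. Restrict the two equal
classes to $(\{y\}\times E_m)/A$, where $y\in Z$. We find that the Euler class of the normal representation at $y$
vanishes in
\[
\Omega^*(E_m/A)=\mathbb L[t_1,\dots,t_r]/(t_j^m,[p^e](t_j))
\]
for every $m$. Choose a formal group of height $r$ over the integers of a $p$-adic field that contains all its
$p^e$-torsion points. Send the $t_j$ to a basis of those points and let $m\to\infty$. The Euler class then maps to
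zero. But the normal representation contains no trivial character, so the Euler class maps to a product of
coordinates of nonzero torsion points. This is a contradiction.

b) Let $x\in CH^d(Z_F)/p$. Push it forward to $CH^*_A(Y_F)/p$, where it comes from $k$, and restrict back to $Z_F$.
We conclude that the product of $x$ with the normal Euler class comes from $k$ in $(CH^*(Z_F)/p)[t_1,\dots,t_r]$.
Its component in $CH^d\otimes\F_p[t]$ is $x$ times a product of nonzero linear forms. So $x$ comes from $k$. Finally,
$CH^*Z$ is the quotient of $CH^*BC$ by the ideal generated by $CH^{>0}BL$, and likewise over $F$. The claim follows by
induction on the degree.
\end{proof}

We use two results of Borel, Friedman and Morgan on a compact, simple, simply connected group
\cite[Theorems 1.3.1, 1.4.1, 1.8.1]{BFM}. First, every central element is a commutator. Second, if $m$ divides a
coroot integer, then some flat connection on the three-torus has Chern--Simons invariant of order $m$ in
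$\mathbb R/\Z$. The second result applies with $m=3$ to $F_4$, $E_6$ and $E_7$, and with $m=4$ to $E_7$.

\begin{proposition}\label{roots}
Let $G$ be split reductive, with derived group $G'$, and suppose that $BG$ has the weak Chow K\"unneth property.
Then $k$ contains the $m$th roots of unity in each of the following cases.

a) The group $\pi_1(G')$ has an element of order $m$.

b) The group $G'$ is simply connected and $m$ divides a coroot integer of one of its simple factors.
\end{proposition}

\begin{proof}
The ring $CH^*BG'$ is a quotient of $CH^*BG$. So the hypothesis passes to $G'$, and then to its direct factors. We
may therefore assume that $G=G'$, that $G$ is simple in b), and that $m$ is a power of a prime $p$.

A commuting tuple in a compact Lie group lies in a closed abelian subgroup, which is the product of a torus and a
finite group. So it can be deformed through commuting tuples to one of finite order. The commutator of lifts and the
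Chern--Simons invariant are constant under such deformations. They are also additive over the primary components of a
finite abelian group. We may thus take the pairs and triples provided by \cite{BFM} to have $p$-power order. Their
conjugacy classes are then defined over $\bar{\Q}$.

a) The kernel of the simply connected cover of $G$ is the Galois module $\pi_1(G)(1)$. For
$\varphi\colon(\mu_{p^e})^2\to G_{\bar k}$, the commutator of lifts is an element of
\[
\operatorname{Hom}(\mu_{p^e}\otimes\mu_{p^e},\pi_1(G)(1))\cong\pi_1(G)[p^e](-1).
\]
It depends only on the conjugacy class of $\varphi$, so it is Galois invariant by Lemma \ref{fixed}a). We can choose
$\varphi$ so that it has order $m$. Hence the cyclotomic character is trivial modulo $m$.

b) The group $H^4_{\text{\'et}}(BG_{\bar k},\Z_p(2))\cong\Z_p$ injects into the corresponding group for a split maximal
torus. So its standard generator $\rho$ is Galois invariant. For $\varphi\colon A=(\mu_{p^e})^3\to G_{\bar k}$, we have
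\[
\varphi^*\rho\in H^4(BA_{\bar k},\Z_p(2))=H^3(BA_{\bar k},\Q_p/\Z_p(2)).
\]
Pull this class back along the Kummer torsor $G_m^3\to BA$. The result lies in
\[
H^3(G_{m,\bar k}^3,\Q_p/\Z_p(2))=\Q_p/\Z_p(-1),
\]
and it is Galois invariant by Lemma \ref{fixed}a). Under comparison with singular cohomology it is, up to sign, the
Chern--Simons invariant of the flat connection with holonomy $\varphi$. So we can choose $\varphi$ to make its order
$m$, and we conclude as before.
\end{proof}

\subsection{$E_8$}

\begin{proposition}\label{E8}
The stack $BE_8$ does not have the weak Chow K\"unneth property.
\end{proposition}

The property passes to extension fields, so we may assume $k=\bar k$. We first recall a subgroup constructed by
Thompson; see Griess \cite{Gri}. There is an elementary abelian subgroup $A\subset E_8$ of order $2^5$ whose
centralizer $C$ is a special group of order $2^{15}$. Thus $A$ is at once the center, the commutator subgroup and the
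Frattini subgroup of $C$. The normalizer of $A$ induces $GL(5,\F_2)$ on it.

The module $V=C/A$ is $\Ex^2U$, where $U$ is one of the two irreducible five-dimensional modules. Indeed, the only
irreducible modules of dimension at most ten are the trivial one, these two, and their exterior squares \cite{Lub}. If
$V$ were reducible, it would either have two five-dimensional composition factors, or be the sum of a trivial module
and at most one such factor, since $H^1(GL(5,\F_2),U)=0$. There is no nonzero invariant trilinear form on three such
five-dimensional modules. So in both cases the commutator pairing would have a radical, which is impossible.

The composition factors of $\Ex^2\Ex^2U$ have dimensions $40$ and $5$ \cite{Lub}. So the commutator is the wedge
product into $\Ex^4U\cong A$. The squaring map is its unique equivariant quadratic refinement. Let $x_{ij}=x_{ji}$, for
distinct $i,j\in\{0,\dots,4\}$, be the coordinates on $V$. Then the extension $C$ is defined by the five Pfaffians
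\[
P_m=x_{ij}x_{kl}+x_{ik}x_{jl}+x_{il}x_{jk},\qquad\{i,j,k,l,m\}=\{0,\dots,4\}.
\]
Let $\mathcal I\subset\Ex^*V^*$ be the ideal they generate. Let $\theta$ be the sum of the $30$ monomials
$x_{mi}x_{mj}x_{kl}$ in which all five indices occur. We show that $\theta$ gives a nonzero unramified class,
following the method of Peyre \cite{Pey1,Pey2}.

\begin{lemma}\label{theta}
The image of $\theta$ in $\Ex^*V^*/\mathcal I$ is nonzero and $GL(5,\F_2)$-invariant.
\end{lemma}

\begin{proof}
Consider the multidegree in which the index $0$ occurs twice and every other index once. Its six monomials
$x_{0i}x_{0j}x_{kl}$ correspond to the edges $ij$ of the complete graph on $\{1,2,3,4\}$. All six occur in $\theta$. In
this multidegree $\mathcal I$ is spanned by the elements $x_{0m}P_m$, and $x_{0m}P_m$ is the sum of the edges at $m$. A
sum of $s$ of these elements has $s(4-s)<6$ terms. So $\theta\notin\mathcal I$.

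The element $\theta$ is invariant under permutations of the indices, so it suffices to check one transvection. For
$\{j,k,l\}=\{2,3,4\}$, put $z=x_{01}$, $a_j=x_{0j}$, $b_j=x_{1j}$ and $c_j=x_{kl}$. Then $P_j=zc_j+a_kb_l+a_lb_k$, and
\begin{equation}\label{thetaformula}
\theta=\sum_j\bigl(z(a_j+b_j)c_j+zc_kc_l+a_ka_lb_j+a_jb_kb_l+a_jb_jc_j\bigr)
+\sum_{j\ne l}(a_jb_l+a_lb_j)c_l .
\end{equation}
The transvection $b_j\mapsto b_j+a_j$ changes $\theta$ by $z\sum_ja_jc_j=\sum_ja_jP_j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{E8}]
Let $W$ be a faithful representation of $C$, and put $F=k(W)^C$. By \cite[Corollary 3.1]{Tot2}, if
$H^3_{nr}(F,\F_2)\ne0$, then $CH^*(BC)/2$ grows under some field extension. In view of Lemma \ref{fixed}b), it
therefore suffices to find a nonzero class in this group. Since $-1$ is a square, the generic torsor gives a ring
homomorphism $\Phi\colon\Ex^*V^*\to H^*(F,\F_2)$, and it kills $\mathcal I$. We take the class $\Phi(\theta)$.

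\emph{The class is unramified.} A discrete valuation of $F/k$ with residue field $\kappa$ defines a vector $u\in V$,
by taking valuations modulo $2$. A choice of uniformizer gives a specialization homomorphism
$\sigma\colon\Ex^*V^*\to H^*(\kappa,\F_2)$. The residue of $\Phi(\alpha)$ is $\sigma(\iota_u\alpha)$, where $\iota_u$ is
contraction. In particular, $\sigma$ kills each $\iota_uP_m$.

By Lemma \ref{theta} we may change the basis of $U$, and so assume that $u$ is $0$, $e_0\wedge e_1$ or
$e_0\wedge e_1+e_2\wedge e_3$. In the first case there is nothing to prove. In the second, $\sigma$ kills the $c_j$, and
by \eqref{thetaformula} every term of $\iota_u\theta$ contains some $c_j$. In the third, $\sigma$ kills the $x_{i4}$, and
every term of $\iota_u\theta$ contains one of these. So the residue of $\Phi(\theta)$ is zero.

\emph{The class is nonzero.} The kernel of $H^3(C,\Q/\Z)\to H^3(F,\Q/\Z)$ is the image of $CH^2BC$ in
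$H^4(C,\Z)=H^3(C,\Q/\Z)$ \cite{Pey2}. The group $CH^2BC$ is generated by second Chern classes and products of first
Chern classes of representations \cite{Tot1}. We claim that the products alone generate its image.

An irreducible representation that is nontrivial on $A$ factors through the extension of $V$ defined by one Pfaffian,
in a suitable basis. That extension is $2^{1+6}_+\times(\Z/2)^4$. The group $2^{1+6}_+$ is the preimage in $Spin(7)$ of
the diagonal subgroup of $SO(7)$, and our representation is the spin representation twisted by a character. The spin
and vector representations have the same $c_2$ in $H^4(BSpin(7),\Z)\cong\Z$, as one sees on a maximal torus. The vector
representation restricts to a sum of characters. This proves the claim.

So the kernel is generated by the images of the classes $x^2y\in H^3(V,\F_2)$, for $x,y\in V^*$. Next consider the
Hochschild--Serre spectral sequence of $A\subset C$ with coefficients $\Q/\Z$. Write $\lambda\mapsto P_\lambda$ for the
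injection $A^*\to\operatorname{Sym}^2V^*$. On $E_2^{0,2}=\Ex^2A^*$, the differential $d_2$ is
\[
\lambda\wedge\mu\mapsto P_\lambda\otimes\mu+P_\mu\otimes\lambda ,
\]
which is injective. Hence the kernel of $H^3(V,\Q/\Z)\to H^3(C,\Q/\Z)$ is $d_2E_2^{1,1}$, which is generated by the
classes $xP_m$.

If $\Phi(\theta)$ were zero, then in $H^3(V,\Q/\Z)$ the class $\theta$ would be a sum of classes $x^2y$ and $xP_m$.
Evaluation on Pontryagin products gives a map $H^3(V,\Q/\Z)\to\Ex^3V^*$ that sends a cubic polynomial to its image in the
exterior algebra. We would get $\theta\in\mathcal I$, contrary to Lemma \ref{theta}.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{main}]
The implications a)$\Rightarrow$b)$\Rightarrow$c) are in \cite{Tot2}. If $G$ is the twist of $G_0$ by a $G_0$-torsor,
then $BG\cong BG_0$. By Proposition \ref{forms}, we may therefore assume that $G$ is split in proving both
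c)$\Rightarrow$d) and d)$\Rightarrow$a).

Assume c). Proposition \ref{roots}b) gives the roots of unity. The weak Chow K\"unneth property passes to each simple
factor of the derived group, so Proposition \ref{E8} excludes type $E_8$. This proves d).

Assume d). The quotient of $G$ by its derived group is a split torus, so it suffices to treat the simple factors. The
groups $SL(n)$, $Sp(2n)$ and $G_2$ are Tate by \cite{Sel}. The remaining factors are Tate by Propositions \ref{spin},
\ref{F4E6} and \ref{E7}. This holds for $R=\Q$ and for every $R=\F_p$, and hence for $R=\Z$.
\end{proof}

\end{document}
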